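\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Semadeni--Pe\l czy\'nski derivative and Plichko spaces]{Semadeni--Pe\l czy\'nski derivative and \\ subspaces of Plichko spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

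\begin{document}

\begin{abstract}
We prove that $C([0,\omega_2])$ is not isomorphic to a subspace of a Plichko space, which answers a question of Kubi\'s. More generally, the $\omega_1$-Semadeni--Pe\l czy\'nski derivative of every Asplund subspace of a Plichko space is trivial. It follows that there is an Asplund space whose dual embeds into no Plichko space.

We also solve the embedding problem for all compact lines $K$: the space $C(K)$ embeds into a Plichko space if and only if the $\omega$-continuous completion of $K$ is Valdivia. The proofs build on the methods of Semadeni \cite{Se60} and Korpalski \cite{Ko25}.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Banach space $Y$ is Plichko if it has a linearly dense subset $G$ such that the functionals vanishing on all but countably many elements of $G$ form a norming subspace of $Y^*$. This class contains all weakly compactly generated spaces, all $L_1$-spaces and the spaces $C(K)$ for $K$ Valdivia compact; see \cite{Ka00}. In this paper we answer the following questions.

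\begin{question}\label{q:main}
Is there an isomorphic embedding of $C([0,\omega_2])$ into a Plichko space?

For which compact lines $K$ does $C(K)$ embed into a Plichko space?
\end{question}

The first question was posed by Kubi\'s \cite[Question~4]{Ku09} and is repeated in the survey of H\'ajek and Russo \cite[Section~6]{HR24}. Its background is this. Plichko spaces are exactly the spaces with a commutative projectional skeleton \cite{Ku09}, and $C([0,\omega_2])$ is the basic example of a space which has a projectional skeleton but no commutative one. So one asks whether commutativity can be gained by enlarging the space.

Kalenda \cite{Ka02} proved that $C([0,\eta])$ is not Plichko when $\kappa\le\eta<\kappa\cdot\omega$ for a regular cardinal $\kappa\ge\omega_2$. The case of the other ordinals $\eta\ge\omega_2$ is also listed as open in \cite{HR24}. Kalenda's theorem does not decide Question~\ref{q:main}, since a subspace of a Plichko space need not be Plichko \cite{Ku07}. Indeed, Kalenda and Kubi\'s \cite[Theorem~5.1]{KK12} showed that $C(K)$ embeds isometrically into a $1$-Plichko space for every scattered compact line $K$ of cardinality $\omega_1$, although many of these spaces are not Plichko themselves. The closest negative result concerns a smaller class of target spaces: Russo and Somaglia \cite{RS23}, extending \cite{AP06}, proved that $C([0,\omega_1])$ embeds into no space with a norming Markushevich basis.

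Our approach comes from Korpalski's paper \cite{Ko25}. Following Semadeni \cite{Se60} and Candido \cite{Ca22}, he considered the space $\kappa X$ of those elements of $X^{**}$ which no $\kappa$ functionals can distinguish from an element of $X$, and the derivative $\SP_\kappa(X)=\kappa X/X$. He used it to count the factors in products of compact lines; for later applications to isomorphic classification see \cite{Ca26}. The construction respects embeddings, which is what Question~\ref{q:main} calls for. We use it twice: with $\kappa=\omega_1$ as an obstruction, and with $\kappa=\omega$ to produce the larger space when one exists.

Section~\ref{sec:tools} contains the two properties of Plichko spaces that we need. Such a space $Y$ is complemented in $\omega Y$, and every long family in $Y$ has a stationary subfamily which is, in a weak sense, concentrated at one vector.

In Section~\ref{sec:first} we prove that $\SP_{\omega_1}(X)=\{0\}$ for every Asplund subspace $X$ of a Plichko space (Theorem~\ref{thm:asplund}). Hence $C([0,\eta])$ embeds into a Plichko space if and only if $\eta<\omega_2$ (Corollary~\ref{cor:ordinals}). This settles both problems on ordinals mentioned above. The same argument gives an Asplund space whose dual embeds into no Plichko space (Corollary~\ref{cor:james}). To our knowledge, the question whether duals of Asplund spaces are Plichko goes back to Kalenda; see \cite{Ka20} for a discussion of these spaces.

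The second part of Question~\ref{q:main} is answered in Section~\ref{sec:lines}. By Theorem~\ref{thm:lines}, if $C(K)$ embeds isomorphically into some Plichko space, then $\omega C(K)$ is $1$-Plichko, and this happens exactly when $K$ is a continuous image of a Valdivia compactum. Section~\ref{sec:remarks} contains two remarks and a problem. All theorems are proved in ZFC.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real and compact spaces are Hausdorff. We write $B_X$ for the closed unit ball of $X$ and $[A]$ for the closed linear span of a set $A$. We regard $X$ as a subspace of $X^{**}$, and if $X\sub Y$, we identify $X^{**}$ with $X^{\perp\perp}\sub Y^{**}$. A space is Asplund if its separable subspaces have separable duals.

\begin{lemma}\label{lem:dist}
If $X$ is a closed subspace of $Y$ and $\phi\in X^{\perp\perp}$, then $\dist(\phi,X)\le 2\dist(\phi,Y)$.
\end{lemma}

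\begin{proof}
For $y\in Y$ we have $\dist(y,X)=\dist(y,X^{\perp\perp})\le\|y-\phi\|$. Now use the triangle inequality.
\end{proof}

For clubs and stationary sets we refer to \cite[Chapter~8]{Je03}. We often use Fodor's lemma, and the fact that a stationary subset of a regular uncountable cardinal $\kappa$ is not a union of fewer than $\kappa$ nonstationary sets.

A compact space $K$ is Valdivia if there is a family $\cF\sub C(K)$ separating the points of $K$ such that the set of those $x\in K$ for which $\{f\in\cF: f(x)\ne0\}$ is countable is dense. A Plichko space is $1$-Plichko if the subspace of $Y^*$ in the definition can be taken $1$-norming. The following can be found in \cite{Ka00}.

\begin{fact}\label{fact:valdivia}
If $K$ is Valdivia, then $C(K)$ is $1$-Plichko. Products of Valdivia compacta are Valdivia, and so is $[0,\eta]$ for every $\eta<\omega_2$.
\end{fact}

\begin{definition}[\cite{Ko25}]
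For a Banach space $X$ and an infinite cardinal $\kappa$, let $\kappa X$ be the space of all $\phi\in X^{**}$ such that for every $A\sub X^*$ with $|A|\le\kappa$ some $x\in X$ satisfies $x|A=\phi|A$. The $\kappa$-Semadeni--Pe\l czy\'nski derivative of $X$ is $\SP_\kappa(X)=\kappa X/X$.
\end{definition}

It is immediate that $R^{**}[\kappa X]\sub\kappa Y$ for every operator $R:X\to Y$.

\begin{lemma}\label{lem:closure}
Let $\phi\in\kappa X$.
\begin{enumerate}[(1)]
\item If $A\sub X^*$, $|A|\le\kappa$ and $x\in X$ agrees with $\phi$ on $A$, then $x$ agrees with $\phi$ on the weak$^*$ closure of $A$.
\item If $\phi\in V^{\perp\perp}$ for a closed subspace $V\sub X$ of density at most $\kappa$, then $\phi\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\zeta$ in the closure of $A$, take $x'\in X$ agreeing with $\phi$ on $A\cup\{\zeta\}$. Then $x-x'$ vanishes on $A$, so $\zeta(x)=\zeta(x')=\phi(\zeta)$.

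(2) Choose $A\sub B_{X^*}$ of size at most $\kappa$ whose restrictions to $V$ are weak$^*$ dense in $B_{V^*}$. By (1), $\phi$ is continuous on the weak$^*$ closure of $A$. The restriction map from this compact set onto $B_{V^*}$ is a quotient map. So $\phi$, viewed as an element of $V^{**}$, is weak$^*$ continuous on $B_{V^*}$, and therefore lies in $V$.
\end{proof}

Let $K$ be a compact line, that is, a linearly ordered set which is compact in its order topology. A point $p\in K$ is \emph{inaccessible from the left} if $(\leftarrow,p)$ has no countable cofinal subset. It is \emph{isolated from the right} if $(\leftarrow,p]$ is open. The mirror notions are defined in the same way. Thus $p$ has countable character exactly when it is inaccessible from neither side.

Let $K_L$ and $K_R$ be the sets of points inaccessible from the left and from the right, respectively. The \emph{$\omega$-continuous completion} of $K$, introduced in \cite{Ko25}, is the compact line
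\[
\bK=(K_L\times\{-1\})\cup(K\times\{0\})\cup(K_R\times\{1\})
\]
with the lexicographic order. The projection $\pi:\bK\to K$ is continuous, nondecreasing and has finite fibres. The points of $K\times\{0\}$ have countable character in $\bK$, and hence
\begin{equation}\label{eq:oneside}
\text{a point of $\bK$ inaccessible from one side is isolated from the other.}
\end{equation}

\begin{theorem}[Korpalski {\cite[Section~4]{Ko25}}]\label{thm:korp}
Let $K$ be a compact line.
\begin{enumerate}[(1)]
\item There is an isometric isomorphism $j:C(\bK)\to\omega C(K)$ such that $j(f\circ\pi)=f$ for all $f\in C(K)$.
\item If some point of $K$ has character greater than $\kappa$, then $\SP_\kappa(C(K))\ne\{0\}$.
\end{enumerate}
\end{theorem}

\section{Two properties of Plichko spaces}\label{sec:tools}

From now on $Y$ is a Plichko space and $G\sub Y$ is a linearly dense set as in the definition. For $\zeta\in Y^*$ we write $\supp\zeta=\{g\in G:\zeta(g)\ne0\}$, and we put
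\[
D=\{\nu\in Y^*:\supp\nu\text{ is countable}\}.
\]
After an equivalent renorming, we assume that $D$ is $1$-norming. We begin with two standard lemmas.

\begin{lemma}\label{lem:match}
For every $\zeta\in B_{Y^*}$ and every countable $F\sub Y$ there is $\nu\in B_D$ with $\nu|F=\zeta|F$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem $B_D$ is weak$^*$ dense in $B_{Y^*}$, so some sequence $(\nu_n)$ in $B_D$ converges to $\zeta$ pointwise on $F$. Let $\nu$ be a weak$^*$ cluster point of this sequence. Its support is contained in $\bigcup_n\supp\nu_n$.
\end{proof}

Call a set $A\sub G$ \emph{good} if $D_A=\{\nu\in D:\supp\nu\sub A\}$ is $1$-norming for $[A]$.

\begin{lemma}\label{lem:good}
Every $A\sub G$ is contained in a good set of size at most $\max(|A|,\omega)$, and the union of a chain of good sets is good. For a good set $A$ there is a contractive projection $P_A$ on $Y$ which fixes the elements of $A$ and vanishes on $G\setminus A$.
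\end{lemma}

\begin{proof}
For each rational linear combination of elements of $A$, choose countably many functionals in $B_D$ that norm it, and add their supports to $A$. Repeating this $\omega$ times gives a good set. The claim about chains is clear. If $A$ is good, $u\in[A]$ and $w\in[G\setminus A]$, then testing against $D_A$ gives $\|u\|\le\|u+w\|$. This yields $P_A$.
\end{proof}

\subsection{A projection from $\omega Y$ onto $Y$}
The next proposition is a variant of the known fact that $Y$ can be recovered from the weak$^*$ topology of $B_D$; compare \cite{Ka00}.

\begin{proposition}\label{prop:rho}
There is a contractive linear projection $\rho:\omega Y\to Y$.
\end{proposition}

\begin{proof}
Fix $\phi\in\omega Y$ and a countable good set $A$. The unit ball of $D_A$ is weak$^*$ compact and metrizable, so $D_A$ is weak$^*$ separable. By Lemma~\ref{lem:closure}(1), some $y\in Y$ agrees with $\phi$ on $D_A$. Since $\nu\circ P_A=\nu$ for $\nu\in D_A$, the vector $y_A=P_Ay$ also agrees with $\phi$ on $D_A$, and it is the only element of $[A]$ that does. In particular, $y_A=P_Ay_B$ whenever $A\sub B$ are countable good sets.

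The net $(y_A)$, directed by inclusion, is Cauchy. Otherwise there would be $\eps>0$ and countable good sets $A_1\sub A_2\sub\dotsb$ with $\|y_{A_{n+1}}-y_{A_n}\|>\eps$ for all $n$. But for $A=\bigcup_nA_n$ we have $y_{A_n}=P_{A_n}y_A\to y_A$.

Let $\rho\phi$ be the limit of the net. It agrees with $\phi$ on $D$. As $D$ is $1$-norming, this determines $\rho\phi$ and shows that $\rho$ is linear, contractive and equal to the identity on $Y$.
\end{proof}

\subsection{Concentrated families}

\begin{definition}
Let $\eps>0$ and $v\in Y$. A family $(y_\alpha)_{\alpha\in T}$ in $Y$ is \emph{$\eps$-concentrated at $v$} if for every $\nu\in B_D$ we have $|\nu(y_\alpha-v)|\le\eps$ for all but countably many $\alpha\in T$.
\end{definition}

The point of the following proposition is that the exceptional sets are countable however large $\kappa$ is.

\begin{proposition}\label{prop:conc}
Let $\kappa$ be a regular uncountable cardinal, $S\sub\kappa$ a stationary set and $(y_\alpha)_{\alpha\in S}$ a family in $Y$. For every $\eps>0$ there are a stationary set $T\sub S$ and $v\in Y$ such that $(y_\alpha)_{\alpha\in T}$ is $\eps$-concentrated at $v$.
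\end{proposition}

\begin{proof}
By Lemma~\ref{lem:good} there is a continuous increasing chain $(A_\alpha)_{\alpha<\kappa}$ of good sets of size less than $\kappa$ such that $y_\alpha\in[A_{\alpha+1}]$ for $\alpha\in S$. Write
\[
y_\alpha=u_\alpha+w_\alpha,\qquad u_\alpha=P_{A_\alpha}y_\alpha\in[A_\alpha],\qquad w_\alpha\in[A_{\alpha+1}\setminus A_\alpha].
\]
For a limit ordinal $\alpha\in S$, the vector $u_\alpha$ is within $\eps$ of a rational linear combination of elements of $A_\beta$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for stationarily many $\alpha$. There are fewer than $\kappa$ such combinations, so one of them, say $v$, satisfies $\|u_\alpha-v\|\le\eps$ for all $\alpha$ in a stationary set $T\sub S$.

The sets $A_{\alpha+1}\setminus A_\alpha$ are pairwise disjoint. Hence each $\nu\in D$ vanishes on all but countably many of the vectors $w_\alpha$.
\end{proof}

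\begin{lemma}\label{lem:limit}
Suppose that $(y_\alpha)_{\alpha\in T}$ is $\eps$-concentrated at $v$. Let $T_n\sub T$, $n\in\omega$, be uncountable sets, and let $\phi\in Y^{**}$ be such that $y_{\alpha_n}\to\phi$ in the weak$^*$ topology for every choice of $\alpha_n\in T_n$. Then $\|\phi-v\|\le\eps$.
\end{lemma}

\begin{proof}
Fix $\zeta\in B_{Y^*}$ and any $\alpha_n\in T_n$. By Lemma~\ref{lem:match}, some $\nu\in B_D$ agrees with $\zeta$ on $v$ and on all $y_{\alpha_n}$. Then $\phi(\nu)=\phi(\zeta)$. Now make a second choice $\beta_n\in T_n$, with $|\nu(y_{\beta_n}-v)|\le\eps$ for all $n$. In the limit we obtain
\[
|\phi(\zeta)-\zeta(v)|=|\phi(\nu)-\nu(v)|\le\eps.\qedhere
\]
\end{proof}

\section{First applications}\label{sec:first}

\subsection{The derivative of an Asplund subspace}
In an Asplund subspace, concentration extends from $D$ to all functionals, at the price of larger exceptional sets. The splitting of stationary sets in the proof is modelled on the argument of Baumgartner and Taylor \cite{BT82} that club subsets of $[\omega_2]^\omega$ have size at least continuum.

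\begin{lemma}\label{lem:all}
Let $X$ be an Asplund subspace of $Y$, and let $(x_\beta)_{\beta<\omega_2}$ be a bounded family in $X$ which is $\eps$-concentrated at $v\in Y$. Then for every $\zeta\in B_{Y^*}$ we have $|\zeta(x_\beta-v)|\le2\eps$ for all sufficiently large $\beta<\omega_2$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subfamily of size $\omega_2$ and changing the sign of $\zeta$ if necessary, we may assume that $\zeta(x_\beta)>r+2\eps$ for all $\beta<\omega_2$, where $r=\zeta(v)$.

Let $E_\emptyset$ be the stationary set of all $\alpha<\omega_2$ of cofinality $\omega$. For $\alpha\in E_\emptyset$ fix a countable cofinal set $\Lambda_\alpha\sub\alpha$. By Lemma~\ref{lem:match}, there is $\nu_\alpha\in B_D$ which agrees with $\zeta$ on $v$ and on all $x_\beta$ with $\beta\in\Lambda_\alpha$. Thus $\nu_\alpha(x_\beta)>r+2\eps$ for $\beta\in\Lambda_\alpha$, while $\nu_\alpha(x_\beta)\le r+\eps$ for all but countably many $\beta$.

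\smallskip
\noindent\textsc{Claim.} For every stationary $E\sub E_\emptyset$ there is $\beta<\omega_2$ such that both sets
\[
\{\alpha\in E:\nu_\alpha(x_\beta)>r+2\eps\},\qquad\{\alpha\in E:\nu_\alpha(x_\beta)\le r+\eps\}
\]
are stationary.
\smallskip

Given $\gamma<\omega_2$, apply Fodor's lemma to the map $\alpha\mapsto\min(\Lambda_\alpha\setminus\gamma)$ on $\{\alpha\in E:\alpha>\gamma\}$. It shows that the first set is stationary for some $\beta\ge\gamma$. So there is a set $H$ of $\omega_1$ ordinals $\beta$ for which the first set is stationary. As $H$ is uncountable, each $\alpha\in E$ belongs to the second set for some $\beta\in H$. Since $|H|<\omega_2$, the second set is stationary for some $\beta\in H$. This proves the Claim.

Using the Claim, choose recursively stationary sets $E_s$ and ordinals $\beta_s$, for $s\in2^{<\omega}$, so that $E_{s^\frown0}$ and $E_{s^\frown1}$ are the two sets obtained from $E_s$ and $\beta_s$. For $t\in2^\omega$ pick $\alpha_n\in E_{t|n}$ and let $\mu_t\in B_{Y^*}$ be a weak$^*$ cluster point of $(\nu_{\alpha_n})$. If $t\neq t'$ and $s$ is their longest common initial segment, then
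\[
|\mu_t(x_{\beta_s})-\mu_{t'}(x_{\beta_s})|\ge\eps.
\]
The vectors $x_{\beta_s}$ form a countable bounded subset of $X$, so their closed span is separable and has a nonseparable dual. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $X$ be an Asplund space which embeds into a Plichko space. Then there are no families $(x_\beta)_{\beta<\omega_2}$ in $X$ and $(\zeta_\alpha)_{\alpha<\omega_2}$ in $X^*$ such that
\begin{equation}\label{eq:triangle}
\zeta_\alpha(x_\beta)=1\ \text{ for }\alpha<\beta,\qquad\zeta_\alpha(x_\beta)=0\ \text{ for }\beta\le\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such families exist. We may assume that $X\sub Y$ and, by the Hahn--Banach theorem, that $\zeta_\alpha\in Y^*$. Condition \eqref{eq:triangle} survives when we pass to a set of $\omega_2$ indices and enumerate it increasingly. So we may first assume that $\|x_\alpha\|,\|\zeta_\alpha\|\le m$ for some $m$ and all $\alpha$. Then, by Proposition~\ref{prop:conc}, we may assume that $(x_\beta)_{\beta<\omega_2}$ is $\frac1{5m}$-concentrated at some $v\in Y$.

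For fixed $\alpha$ we have $\zeta_\alpha(x_\beta)=1$ for all large $\beta$, so Lemma~\ref{lem:all} gives $\zeta_\alpha(v)\ge3/5$. Let $\zeta$ be a weak$^*$ cluster point of $\zeta_\alpha$ as $\alpha\to\omega_2$. Then $\|\zeta\|\le m$ and $\zeta(v)\ge3/5$. On the other hand, $\zeta(x_\beta)=0$ for all $\beta$, so Lemma~\ref{lem:all} gives $\zeta(v)\le2/5$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:asplund}
If an Asplund space $X$ embeds isomorphically into a Plichko space, then $\SP_{\omega_1}(X)=\{0\}$.
\end{theorem}

\begin{proof}
Suppose that $\phi\in\omega_1X\setminus X$. We choose $x_\beta\in X$ and $\zeta_\beta\in X^*$ with $\phi(\zeta_\beta)=1$ by recursion on $\beta<\omega_2$. At step $\beta$, take $x_\beta$ which agrees with $\phi$ on $\{\zeta_\alpha:\alpha<\beta\}$. The space $V=[\{x_\alpha:\alpha\le\beta\}]$ has density at most $\omega_1$, so $\phi\notin V^{\perp\perp}$ by Lemma~\ref{lem:closure}(2). Hence there is $\zeta_\beta\in V^\perp$ with $\phi(\zeta_\beta)=1$. The resulting families satisfy \eqref{eq:triangle}, contrary to Lemma~\ref{lem:triangle}.
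\end{proof}

\subsection{Ordinals, scattered spaces and duals of Asplund spaces}
Recall that $C(K)$ is Asplund whenever $K$ is scattered. We can now answer the question of Kubi\'s.

\begin{corollary}\label{cor:ordinals}
The space $C([0,\omega_2])$ does not embed into a Plichko space. Moreover, for every ordinal $\eta$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\eta<\omega_2$;
\item $C([0,\eta])$ is Plichko;
\item $C([0,\eta])$ embeds isomorphically into a Plichko space.
\end{enumerate}
\end{corollary}

\begin{proof}
Fact~\ref{fact:valdivia} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If $\eta\ge\omega_2$, then $\SP_{\omega_1}(C([0,\eta]))\ne\{0\}$ by Theorem~\ref{thm:korp}(2), so (iii) fails by Theorem~\ref{thm:asplund}.
\end{proof}

\begin{corollary}
If $K$ is a scattered compact space and $C(K)$ embeds into a Plichko space, then the tightness of $K$ is at most $\omega_1$.
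\end{corollary}

\begin{proof}
By a theorem of Arhangel'ski\u{\i} (see \cite{Ju80}), a compact space of tightness greater than $\omega_1$ contains a free sequence $(k_\alpha)_{\alpha<\omega_2}$. This means that for each $\beta$ the sets $\{k_\alpha:\alpha<\beta\}$ and $\{k_\alpha:\alpha\ge\beta\}$ have disjoint closures. Let $x_\beta\in C(K)$ be $1$ on the first set and $0$ on the second. Then \eqref{eq:triangle} holds with $\zeta_\alpha=\delta_{k_\alpha}$.
\end{proof}

The long James space $J(\eta)$ consists of the continuous functions $f:[0,\eta]\to\bR$ with $f(0)=0$ for which the norm
\[
\|f\|=\sup\Big\{\Big(\sum_{k=1}^n|f(\alpha_k)-f(\alpha_{k-1})|^2\Big)^{1/2}:\alpha_0<\dots<\alpha_n\le\eta\Big\}
\]
is finite. Edgar \cite{Ed80} proved that $J(\eta)$ is a dual space and that both $J(\eta)$ and $J(\eta)^*$ have the Radon--Nikod\'ym property. In other words, $J(\eta)$ is Asplund and has an Asplund predual.

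\begin{corollary}\label{cor:james}
The space $J(\omega_2)$ does not embed into a Plichko space. In particular, there is an Asplund space whose dual is not isomorphic to a subspace of a Plichko space.
\end{corollary}

\begin{proof}
Let $x_\beta$ be the characteristic function of $(0,\beta]$ and let $\zeta_\alpha$ be the evaluation at $\alpha+1$. Then \eqref{eq:triangle} holds, and Lemma~\ref{lem:triangle} applies.
\end{proof}

The density $\omega_2$ is optimal here. Duals of Asplund spaces have projectional skeletons, and a space of density at most $\omega_1$ with a projectional skeleton is Plichko \cite{Ku09}.

\section{Embedding spaces of functions on compact lines}\label{sec:lines}

For a general compact line $K$ the space $C(K)$ is not Asplund, and there are obstructions which have nothing to do with points of large character. This section is devoted to the following complete description.

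\begin{theorem}\label{thm:lines}
For a compact line $K$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C(K)$ embeds isomorphically into a Plichko space;
\item the $\omega$-continuous completion $\bK$ is Valdivia;
\item $\omega C(K)$ is $1$-Plichko;
\item $K$ is a continuous image of a Valdivia compact space.
\end{enumerate}
If these conditions hold, then the weight of $K$ is at most $\omega_1$.
\end{theorem}

Kalenda and Kubi\'s \cite{KK10} characterised Valdivia compact lines in terms of the order, so (ii) can be checked without reference to Banach spaces. Their characterisation involves monotonicity on stationary sets, and it suggested the form of Lemmas~\ref{lem:stairs} and~\ref{lem:free} below.

\begin{corollary}
Let $(K_i)_{i\in\Gamma}$ be a family of nonempty compact lines. Then $C(\prod_iK_i)$ embeds into a Plichko space if and only if every $\bK_i$ is Valdivia.
\end{corollary}

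\begin{proof}
Each $C(K_i)$ embeds into $C(\prod_iK_i)$, which embeds into $C(\prod_i\bK_i)$. Apply Theorem~\ref{thm:lines} and Fact~\ref{fact:valdivia}.
\end{proof}

The substance of Theorem~\ref{thm:lines} is the implication (i)$\Rightarrow$(ii). Until the end of the section we assume that $K$ has at least two points and that $\iota:C(K)\to Y$ is an operator with $\|\iota f\|\ge\|f\|$ for all $f$. Theorem~\ref{thm:korp}(1) and Proposition~\ref{prop:rho} let us extend $\iota$ to the completion: the operator
\[
U=\rho\circ\iota^{**}\circ j:C(\bK)\to Y
\]
satisfies $U(f\circ\pi)=\iota f$ for $f\in C(K)$. It need not be injective, but this will not matter.

All intervals below are taken in $\bK$, unless stated otherwise. For $a<b$ in $\bK$ fix a continuous function $f_{a,b}:\bK\to[0,1]$ equal to $0$ on $(\leftarrow,a]$ and to $1$ on $[b,\rightarrow)$.

\begin{definition}
Let $([a_\alpha,b_\alpha])_{\alpha\in T}$ be a family of intervals with $a_\alpha<b_\alpha$. A \emph{staircase} for $T$ is a strictly monotone sequence $(c_n)_{n\in\omega}$ in $\bK$ such that, for every $n$, the closed interval with endpoints $c_n$ and $c_{n+1}$ contains $[a_\alpha,b_\alpha]$ for uncountably many $\alpha\in T$.
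\end{definition}

\begin{lemma}\label{lem:stairs}
Let $S$ be a stationary subset of a regular uncountable cardinal, and let $a_\alpha<b_\alpha$ be points of $\bK$ for $\alpha\in S$. Then some stationary set $T\sub S$ has no staircase.
\end{lemma}

\begin{proof}
Put $f_\alpha=f_{a_\alpha,b_\alpha}$. By Proposition~\ref{prop:conc}, there is a stationary $T\sub S$ such that $(Uf_\alpha)_{\alpha\in T}$ is $\frac15$-concentrated at some $v\in Y$. Suppose that $(c_n)$ is a staircase for $T$. We treat the increasing case; the other one is symmetric.

Let $q=\sup_nc_n$ and $T_n=\{\alpha\in T:[a_\alpha,b_\alpha]\sub[c_n,c_{n+1}]\}$. For every choice of $\alpha_n\in T_n$, the functions $f_{\alpha_n}$ converge pointwise to the characteristic function $h$ of $[q,\rightarrow)$. By the dominated convergence theorem, they converge to $h$ in the weak$^*$ topology of $C(\bK)^{**}$. Lemma~\ref{lem:limit} gives $\|U^{**}h-v\|\le1/5$.

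Since the fibres of $\pi$ are finite, we have $\pi(c_n)<\pi(q)$ for all $n$, and $\pi(c_n)\to\pi(q)$. Choose continuous functions $g_n:K\to[0,1]$ equal to $0$ up to $\pi(c_n)$ and to $1$ from $\pi(q)$ on. They converge pointwise to the characteristic function $g$ of $\{k\in K:k\ge\pi(q)\}$, while $g_n\circ\pi\to h$ pointwise. As $U(g_n\circ\pi)=\iota g_n$, we get $U^{**}h=\iota^{**}g$.

The function $g$ has oscillation $1$ at $\pi(q)$, so $\dist(g,C(K))\ge1/2$ in $C(K)^{**}$. Hence $\dist(\iota^{**}g,\iota[C(K)])\ge1/2$, and Lemma~\ref{lem:dist} gives $\dist(U^{**}h,Y)\ge1/4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cell}
There is no family of $\omega_2$ nondegenerate closed intervals in $\bK$ any two of which have at most one common point.
\end{lemma}

\begin{proof}
Suppose that $([a_\alpha,b_\alpha])_{\alpha<\omega_2}$ is such a family. Take $T$ from Lemma~\ref{lem:stairs} and order it linearly by the position of the intervals.

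In any linear order, at most $\omega_1$ points have only countably many predecessors, and the same holds for successors. So a linear order of size $\omega_2$ splits into two uncountable convex sets, and one of them has size $\omega_2$. Iterating this, we obtain infinitely many disjoint uncountable convex subsets of $T$. Among them there is a monotone sequence, say $T_0<T_1<\dotsb$. Then $c_n=\inf\{a_\alpha:\alpha\in T_n\}$ is a staircase for $T$, a contradiction. The decreasing case is symmetric.
\end{proof}

Let $I$ be the set of points of $\bK$ which are isolated from at least one side. Apart from $\min\bK$ and $\max\bK$, these are endpoints of two-point intervals. By Lemma~\ref{lem:cell} we can write $I=\{e_\alpha:\alpha<\omega_1\}$, possibly with repetitions. The lemma also excludes strictly monotone sequences of length $\omega_2$. So for each $p\in\bK$ we can fix a set $\{s(p,\beta):\beta<\omega_1\}$ which contains a cofinal subset of $(\leftarrow,p)$ and a coinitial subset of $(p,\rightarrow)$.

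\begin{definition}
A \emph{gap} of a set $M\sub\bK$ is an interval $[a,b]$ such that $a<b$, $a,b\in\ol M$ and $(a,b)\cap M=\emptyset$. The gap is \emph{free} if $a,b\notin M$.
\end{definition}

We define a continuous increasing chain $(N_\alpha)_{\alpha<\omega_1}$ of countable subsets of $\bK$. Let $N_0=\{\min\bK,\max\bK\}$. To obtain $N_{\alpha+1}$, add to $N_\alpha$ the point $e_\alpha$ and the points $s(p,\beta)$ for $p\in N_\alpha$ and $\beta\le\alpha$. If $N_\alpha$ has a free gap, choose one, call it $[a_\alpha,b_\alpha]$, and add $a_\alpha$ and $b_\alpha$ as well.

Put $N=\bigcup_{\alpha<\omega_1}N_\alpha$. Then $I\sub N$, and for every $p\in N$
\begin{equation}\label{eq:cofinal}
\begin{gathered}
N\cap(\leftarrow,p)\text{ is cofinal in }(\leftarrow,p),\\
N\cap(p,\rightarrow)\text{ is coinitial in }(p,\rightarrow).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:free}
The set $S=\{\alpha<\omega_1:N_\alpha\text{ has a free gap}\}$ is not stationary.
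\end{lemma}

\begin{proof}
Suppose that $S$ is stationary, and take $T\sub S$ from Lemma~\ref{lem:stairs}. For $c<d$ in $N$ let
\[
T(c,d)=\{\alpha\in T:c<a_\alpha<b_\alpha<d\},
\]
and call $(c,d)$ \emph{large} if this set is stationary. The interval $(\min\bK,\max\bK)$ is large. It suffices to prove that every large $(c,d)$ contains a point $e\in N$ such that both $(c,e)$ and $(e,d)$ are large. Indeed, splitting the right-hand part again and again then produces a staircase for $T$.

Assume that some large $(c,d)$ has no such point, and let $e\in N\cap(c,d)$. Once $e\in N_\alpha$, we have $e\notin[a_\alpha,b_\alpha]$. Hence $T(c,e)\cup T(e,d)$ contains all but countably many elements of $T(c,d)$, and exactly one of $(c,e)$, $(e,d)$ is large. Let $N^-$ consist of $c$ and those $e$ for which $(e,d)$ is large. Let $N^+$ consist of $d$ and those $e$ for which $(c,e)$ is large. Then $N^-$ and $N^+$ partition $N\cap[c,d]$, and $N^-$ lies below $N^+$.

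For each $e\in N\cap(c,d)$ choose a club $C_e$ disjoint from whichever of $T(c,e)$, $T(e,d)$ is nonstationary. The chain $(N_\alpha)$ is continuous and consists of countable sets. So by diagonal intersection there is a club of ordinals $\alpha$ such that $c,d\in N_\alpha$ and $\alpha\in C_e$ for all $e\in N_\alpha\cap(c,d)$. Let $T'$ be the intersection of this club with $T(c,d)$; it is stationary.

For $\alpha\in T'$, the set $N^-\cap N_\alpha$ lies below $a_\alpha$, and $N^+\cap N_\alpha$ lies above $b_\alpha$. Since $a_\alpha,b_\alpha\in\ol{N_\alpha}$, it follows that
\[
a_\alpha=\sup(N^-\cap N_\alpha),\qquad b_\alpha=\inf(N^+\cap N_\alpha)\qquad\text{for }\alpha\in T'.
\]
Let $p=\sup N^-$. There are two cases.
\begin{itemize}
\item $N^-$ has a countable cofinal subset. Then $a_\alpha=p$ for all sufficiently large $\alpha\in T'$. This is impossible, because $a_\alpha\in N_{\alpha+1}\setminus N_\alpha$.
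\item $N^-$ has no countable cofinal subset. Then $p\notin N^-$ and $p$ is inaccessible from the left. By \eqref{eq:oneside} we have $p\in I\sub N$, so $p=\min N^+$. Therefore $b_\alpha=p\in N_\alpha$ for all sufficiently large $\alpha\in T'$, although the gap $[a_\alpha,b_\alpha]$ is free.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Condition (ii) implies (iii) by Theorem~\ref{thm:korp}(1) and Fact~\ref{fact:valdivia}, and it implies (iv) by means of $\pi$. Each of (iii) and (iv) implies (i), the latter again by Fact~\ref{fact:valdivia}. It remains to deduce (ii) and the bound on the weight from (i). We keep the notation introduced above.

By Lemma~\ref{lem:free} and \eqref{eq:cofinal}, there is a club $C\sub\omega_1$ of limit ordinals such that for every $\alpha\in C$:
\begin{enumerate}[(a)]
\item $N_\alpha$ has no free gap;
\item if $p<q$ belong to $N_\alpha$ and $(p,q)\ne\emptyset$, then $(p,q)\cap N_\alpha\ne\emptyset$;
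\item if $p\in N_\alpha$ is not inaccessible from the left, then $N_\alpha\cap(\leftarrow,p)$ is cofinal in $(\leftarrow,p)$, and similarly on the right.
\end{enumerate}
So for $\alpha\in C$, each gap $[a,b]$ of $N_\alpha$ is of one of three types.
\begin{itemize}
\item \emph{Trivial:} $a,b\in N_\alpha$. Then $(a,b)=\emptyset$ by (b).
\item \emph{Right:} $a\notin N_\alpha$ and $b\in N_\alpha$. Then $b$ is inaccessible from the left by (c), and $(\leftarrow,b]$ is clopen by \eqref{eq:oneside}.
\item \emph{Left:} $a\in N_\alpha$ and $b\notin N_\alpha$. Then $a$ is inaccessible from the right, and $[a,\rightarrow)$ is clopen.
\end{itemize}

\smallskip
\noindent\textsc{Claim 1.} The set $N$ is dense in $\bK$.
\smallskip

Suppose that $x\notin\ol N$. For each $\alpha\in C$, the point $x$ lies in a gap of $N_\alpha$, and this gap has an endpoint in $N_\alpha$. By Fodor's lemma, one point $p\in N$ is such an endpoint for uncountably many $\alpha$. If, say, $x<p$, then $[x,p)\cap N=\emptyset$, contrary to \eqref{eq:cofinal}.

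\smallskip
Now we define the family witnessing that $\bK$ is Valdivia. Let $\alpha_0=\min C$, and for $\alpha\in C$ let $\alpha'$ be the next element of $C$. Let $\cF_*$ consist of the functions $f_{p,q}$ for $p<q$ in $N_{\alpha_0}$. For $\alpha\in C$, let $\cF_\alpha$ contain one function for each pair $p<q$ in $N_{\alpha'}$ such that $[p,q]$ lies in a nontrivial gap $[a,b]$ of $N_\alpha$, namely
\[
\begin{cases}
f_{p,q}\cdot\chi_{(\leftarrow,b]}&\text{if the gap is right},\\
(1-f_{p,q})\cdot\chi_{[a,\rightarrow)}&\text{if the gap is left}.
\end{cases}
\]
These functions are continuous, and they vanish outside $(a,b]$ and $[a,b)$, respectively. In particular, every member of $\cF_\alpha$ vanishes at all points of $\ol{N_\alpha}$ that have countable character in $\bK$. The families $\cF_*$ and $\cF_\alpha$ are countable. Let $\cF$ be their union.

\smallskip
\noindent\textsc{Claim 2.} The family $\cF$ separates the points of $\bK$.
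\smallskip

Let $x<y$. The interval $[x,y]$ contains two points of $N$. If $(x,y)$ is empty, this holds because $I\sub N$; otherwise it follows from Claim~1 and \eqref{eq:cofinal}. Let $\beta\in C$ be the least ordinal such that $N_\beta\cap[x,y]$ contains two points $p<q$. If $\beta=\alpha_0$, then $f_{p,q}\in\cF_*$ separates $x$ and $y$. Otherwise, by continuity of the chain, $\beta=\alpha'$ for some $\alpha\in C$.

No point $e\in N_\alpha$ lies in $(x,y)$. Indeed, by \eqref{eq:oneside} such a point would be not inaccessible from at least one side, and (c) would give a second point of $N_\alpha$ in $[x,y]$. Therefore $[x,y]$ is contained in a gap of $N_\alpha$. This gap is not trivial, since otherwise $x,y\in N_\alpha$. The member of $\cF_\alpha$ assigned to $p<q$ takes the value $0$ at one of the points $x,y$ and the value $1$ at the other.

\smallskip
\noindent\textsc{Claim 3.} The set $\Sigma$ of those points of $\bigcup_{\alpha<\omega_1}\ol{N_\alpha}$ which have countable character in $\bK$ is dense in $\bK$.
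\smallskip

By Claim~1, it is enough to approximate a point $p\in N$ which is inaccessible from, say, the left. Given $x<p$, use \eqref{eq:cofinal} to find a strictly increasing sequence in $N\cap(x,p)$. Its supremum belongs to $(x,p)$ and to some $\ol{N_\alpha}$. It is neither inaccessible nor isolated from the left, so by \eqref{eq:oneside} it has countable character.

\smallskip
If $x\in\Sigma\cap\ol{N_\alpha}$, then all members of $\cF_\beta$ vanish at $x$ for every $\beta\in C$ with $\beta\ge\alpha$. So only countably many members of $\cF$ are nonzero at $x$. Together with Claims~2 and~3, this shows that $\bK$ is Valdivia. Finally, $|\cF|\le\omega_1$, so $\bK$ and its continuous image $K$ have weight at most $\omega_1$.
\end{proof}

\section{Remarks and problems}\label{sec:remarks}

\subsection{Remark on Valdivia compact lines}
Suppose that $K$ itself satisfies \eqref{eq:oneside}. Then the proof of Theorem~\ref{thm:lines} works unchanged with $K$ in place of $\bK$, the identity in place of $\pi$, and $U=\iota$. Thus, for such lines, $C(K)$ embeds into a Plichko space if and only if $K$ is Valdivia.

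Kalenda and Kubi\'s \cite{KK10} constructed a non-Valdivia compact line of weight $\omega_1$ which satisfies \eqref{eq:oneside} and in which every closed first countable subspace is metrizable. Its space of continuous functions therefore embeds into no Plichko space. In particular, the bound on the weight in Theorem~\ref{thm:lines} is far from sufficient.

\subsection{Remark on the assumptions of Theorem~\ref{thm:asplund}}
The cardinal $\omega_1$ cannot be lowered to $\omega$: the space $C([0,\omega_1])$ is Asplund and Plichko, and $\SP_\omega(C([0,\omega_1]))\ne\{0\}$.

The Asplund assumption cannot simply be dropped either, at least if there is a measurable cardinal $\lambda$. The space $\ell_1(\lambda)$ is $1$-Plichko. The limit along a $\lambda$-complete nonprincipal ultrafilter is an element of $\ell_1(\lambda)^{**}\setminus\ell_1(\lambda)$ which agrees with some unit vector on any $\omega_1$ elements of $\ell_\infty(\lambda)$.

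\subsection{Other compact spaces}
Conditions (i) and (iv) of Theorem~\ref{thm:lines} make sense for every compact space, and (iv) always implies (i). Our proof of the converse depends on the order, and we do not know the answer to the following.

\begin{question}
Let $K$ be a scattered compact space such that $C(K)$ embeds isomorphically into a Plichko space. Must $K$ be a continuous image of a Valdivia compact space?
\end{question}

\begin{thebibliography}{KK12}

\bibitem[AP06]{AP06} G. Alexandrov and A. Plichko, \emph{Connection between strong and norming Markushevich bases in nonseparable Banach spaces}, Mathematika \textbf{53} (2006), 321--328.

\bibitem[BT82]{BT82} J. E. Baumgartner and A. D. Taylor, \emph{Saturation properties of ideals in generic extensions.~I}, Trans. Amer. Math. Soc. \textbf{270} (1982), 557--574.

\bibitem[Ca22]{Ca22} L. Candido, \emph{On the Semadeni derivative of Banach spaces $C(K,X)$}, Studia Math. \textbf{266} (2022).

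\bibitem[Ca26]{Ca26} L. Candido, \emph{Derivatives of tensor products and applications to spaces $C(K^n,X)$}, arXiv:2606.10831.

\bibitem[Ed80]{Ed80} G. A. Edgar, \emph{A long James space}, Measure theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980, 31--37.

\bibitem[HR24]{HR24} P. H\'ajek and T. Russo, \emph{Norming Markushevich bases: recent results and open problems}, arXiv:2402.18442.

\bibitem[Je03]{Je03} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[Ju80]{Ju80} I. Juh\'asz, \emph{Cardinal functions in topology---ten years later}, Mathematisch Centrum, Amsterdam, 1980.

\bibitem[Ka00]{Ka00} O. F. K. Kalenda, \emph{Valdivia compact spaces in topology and Banach space theory}, Extracta Math. \textbf{15} (2000), 1--85.

\bibitem[Ka02]{Ka02} O. F. K. Kalenda, \emph{M-bases in spaces of continuous functions on ordinals}, Colloq. Math. \textbf{92} (2002), 179--187.

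\bibitem[Ka20]{Ka20} O. F. K. Kalenda, \emph{Projectional skeletons and Markushevich bases}, Proc. London Math. Soc. \textbf{120} (2020), 514--586.

\bibitem[KK10]{KK10} O. F. K. Kalenda and W. Kubi\'s, \emph{The structure of Valdivia compact lines}, Topology Appl. \textbf{157} (2010), 1142--1151.

\bibitem[KK12]{KK12} O. F. K. Kalenda and W. Kubi\'s, \emph{Complementation in spaces of continuous functions on compact lines}, J. Math. Anal. Appl. \textbf{386} (2012), 241--257; arXiv:1105.4262.

\bibitem[Ko25]{Ko25} M. Korpalski, \emph{Semadeni-Pe\l czy\'nski derivative and Banach spaces of continuous functions on nonmetrizable cubes}, arXiv preprint, February 2025.

\bibitem[Ku07]{Ku07} W. Kubi\'s, \emph{Linearly ordered compacta and Banach spaces with a projectional resolution of the identity}, Topology Appl. \textbf{154} (2007), 749--757.

\bibitem[Ku09]{Ku09} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. \textbf{350} (2009), 758--776; arXiv:0802.1109.

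\bibitem[RS23]{RS23} T. Russo and J. Somaglia, \emph{Banach spaces of continuous functions without norming Markushevich bases}, Mathematika \textbf{69} (2023); arXiv:2305.11737.

\bibitem[Se60]{Se60} Z. Semadeni, \emph{Banach spaces non-isomorphic to their Cartesian squares.~II}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{8} (1960), 81--84.

\end{thebibliography}

\end{document}
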